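\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Nonlocal equations with degenerate weights]{The sharp integrability condition for local boundedness and Harnack inequality for nonlocal equations with degenerate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonlocal equations in dimension $d\geq3$ whose kernel is comparable to $w(x)w(y)|x-y|^{-d-2s}$, such as the fractional conductivity equation. We find all pairs $(p,q)$ for which $w\in L^p$ and $1/w\in L^q$ imply local boundedness of weak solutions and the Harnack inequality. No doubling or Muckenhoupt condition is imposed, and the Harnack constant is polynomial in the norms of the weight. For every other pair, including those on the critical line, we construct an unbounded solution of finite energy.
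\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with linear nonlocal equations of order $2s\in(0,2)$,
\begin{equation}\label{eq}
 \mathrm{p.v.}\int_{\R^d}(u(x)-u(y))\,K(x,y)\,w(x)w(y)\,dy=0,
\end{equation}
in open subsets of $\R^d$, $d\geq3$. The kernel $K$ is symmetric and measurable, the weight $w:\R^d\to(0,\infty)$ is measurable, and we always assume that for some $\Lambda\geq1$
\begin{equation}\label{ass}
 \Lambda^{-1}\leq K(x,y)|x-y|^{d+2s}\leq\Lambda,\qquad \int_{\R^d}\frac{w(y)}{(1+|y|)^{d+2s}}\,dy<\infty.
\end{equation}
For $K(x,y)=|x-y|^{-d-2s}$, \eqref{eq} is the fractional conductivity equation with conductivity $w^2$, see \cite{Covi}. It also arises from the ground state representation of fractional Schr\"odinger operators \cite{FS}, and kernels of product form are a basic model in the stochastic homogenization of stable-like processes \cite{KPZ,CCKW}. When $w$ and $1/w$ are bounded, local boundedness, H\"older continuity and the Harnack inequality are well understood \cite{Kassmann,CCV,DKP,Cozzi}. We ask how much integrability of $w$ and $1/w$ is needed for local boundedness and the Harnack inequality to survive.

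\smallskip

For the second order equation $\nabla\cdot a\nabla u=0$ with $a\in L^P$ and $a^{-1}\in L^Q$ the answer is known. Trudinger \cite{T71} obtained both properties for $\frac1P+\frac1Q<\frac2d$, and Bella and Sch\"affner \cite{BS} reached $\frac1P+\frac1Q<\frac2{d-1}$. Unbounded solutions beyond this range go back to Franchi, Serapioni and Serra Cassano \cite{FSS}. Armstrong, Avelin, Kuusi and Turpeinen \cite{AAKT} recently constructed them for $1<P,Q<\infty$ in every dimension $d\geq3$, the critical line included.

The nonlocal results known to us require the weight to be regular on all scales. Abdellaoui, Medina, Peral and Primo \cite{AMPP} proved a weak Harnack inequality for \eqref{eq} with the power weights $|x|^{-\gamma}$, $0<\gamma<\frac{d-2s}2$. Behn, Diening, Ok and Rolfes \cite{BDOR} developed a full regularity theory for Muckenhoupt weights, also for nonlinear equations; in their kernel $w(x)w(y)$ is divided by a local mean of $w$. The general theory of Chen, Kumagai and Wang \cite{CKW} is set in volume doubling spaces. To our knowledge, the question of which Lebesgue exponents suffice has remained open for \eqref{eq}. We answer it with a necessary and sufficient condition.

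For a ball $B_R=B_R(x_0)$ we set, with the usual modification for infinite exponents,
\begin{equation}\label{def:theta}
 \Theta(B_R):=\Bigl(\fint_{B_R}w^p\Bigr)^{\frac1p}\Bigl(\fint_{B_R}w^{-q}\Bigr)^{\frac1q}\geq1,\qquad
 M_R(u):=\frac{\int_{\R^d}u(y)\,(R+|y-x_0|)^{-d-2s}\,w(y)\,dy}{\int_{\R^d}(R+|y-x_0|)^{-d-2s}\,w(y)\,dy}.
\end{equation}
Weak solutions are understood in the sense of Definition~\ref{def:sol} below, suprema and infima of functions are essential ones, and $u_\pm:=\max\{\pm u,0\}$.

\begin{theorem}\label{T:1}
Let $d\geq3$, $s\in(0,1)$, and let $p\in[1,\infty]$, $q\in(0,\infty]$ satisfy
\begin{equation}\label{eq:pq}
 \frac{d-1+2s}{p}+(d-3+2s)\min\Bigl\{\frac1q,\frac{2s}{d-1}\Bigr\}<2.
\end{equation}
There are $c=c(d,s,p,q,\Lambda)$ and $N=N(d,s,p,q)$ such that the following holds, with $C:=c\,\Theta(B_R)^N$, for all $K,w$ as in \eqref{ass} and every ball with $\Theta(B_R)<\infty$.
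\begin{enumerate}
\item[(i)] (Local boundedness) Every weak subsolution $u$ of \eqref{eq} in $B_R$ satisfies
\begin{equation}\label{est:bound}
 \sup_{B_{R/2}}u\leq C\,M_R(u_+).
\end{equation}
\item[(ii)] (Harnack inequality) Every weak supersolution $u$ of \eqref{eq} in $B_R$ with $u\geq0$ in $B_R$ satisfies
\begin{equation}\label{est:weak}
 M_R(u_+)\leq C\Bigl(\inf_{B_{R/2}}u+M_R(u_-)\Bigr).
\end{equation}
In particular, $\sup_{B_{R/2}}u\leq C^2\inf_{B_{R/2}}u$ for every weak solution in $B_R$ with $u\geq0$ in $\R^d$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:2}
Let $d\geq3$, $s\in(0,1)$, $K(x,y)=|x-y|^{-d-2s}$, and let $p\in[1,\infty]$, $q\in(0,\infty]$ violate \eqref{eq:pq}. Then there are a weight $w$ with $w\in L^p(B_3)$, $1/w\in L^q(B_3)$ and $w=1$ outside $B_3$, and a non-negative, compactly supported weak solution of \eqref{eq} in $B_1$ which has finite energy on $\R^d$ and is unbounded in every neighbourhood of the origin.
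\end{theorem}

\begin{remark}
The second order counterpart of \eqref{eq} is $\nabla\cdot w^2\nabla u=0$, for which the condition of \cite{BS} reads $\frac1p+\frac1q<\frac1{d-1}$. The range \eqref{eq:pq} is strictly larger for every $s$. If $p>\frac{d-1}{2-2s}$, an arbitrarily small negative moment of $w$ is enough, and for $q=\infty$ the condition is $p>\frac{d-1}2+s$. Our constants are not uniform as $s\to1$. The proofs use $d-1>2s$, and we do not treat $d\leq2$.
\end{remark}

\begin{remark}
The dimension $d-1$ appears in \eqref{eq:pq} because we adapt a radial cut-off function to the degeneracy. This idea is due to Bella and Sch\"affner \cite[Lemma~1]{BS}, who minimize over cut-off functions for a given solution and then apply the Sobolev inequality on spheres. In our setting different spheres interact, and for $s\leq\frac12$ the energy does not control traces on a given sphere. We therefore let the cut-off function vary only at radii near which the weight is well behaved on all scales, and replace the Sobolev inequality by a dyadic estimate in the cubes close to these spheres.
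\end{remark}

Section~\ref{sec:cutoff} contains the construction of the cut-off function, which is the only place where the proof of Theorem~\ref{T:1} uses \eqref{eq:pq}. In Section~\ref{sec:bound} we derive from it a criterion for a subsolution to lie below a given level, and deduce part (i). The same criterion gives part (ii) in Section~\ref{sec:harnack}, where we also obtain a Liouville theorem and large-scale H\"older estimates, in particular for stationary ergodic weights. Theorem~\ref{T:2} is proved in Section~\ref{sec:sharp}.

\section{An auxiliary lemma}\label{sec:cutoff}

We write
\begin{equation*}
 dm:=w\,dx,\qquad d\mu(x,y):=\frac{dm(x)\,dm(y)}{|x-y|^{d+2s}},\qquad [v]_U^2:=\iint_{U\times U}(v(x)-v(y))^2\,d\mu,\qquad [v]:=[v]_{\R^d},
\end{equation*}
and
\begin{equation*}
 n:=d-1,\qquad \alpha:=\frac np,\qquad \beta:=\frac nq .
\end{equation*}
The decisive exponent is
\begin{equation}\label{def:kappa}
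 \kappa_0:=2-2s-\alpha+\frac{(2s-\beta)(n-\alpha)}{n+\beta}=\frac{2n-(n+2s)\alpha-(n-2+2s)\beta}{n+\beta}.
\end{equation}
Condition \eqref{eq:pq} is equivalent to $\kappa_0>0$ if $\beta\leq2s$, and to $\alpha<2-2s$ if $\beta\geq2s$.

\begin{lemma}\label{L:cutoff}
Assume \eqref{eq:pq} and
\begin{equation}\label{norm}
 \Bigl(\fint_{B_1}w^{-q}\Bigr)^{\frac1q}=1,\qquad \Theta:=\Bigl(\fint_{B_1}w^p\Bigr)^{\frac1p}<\infty.
\end{equation}
Let $\frac12\leq\rho<\sigma\leq1$ and $\ell:=\sigma-\rho$. There is a Lipschitz function $\eta:\R^d\to[0,1]$ with $\eta=1$ in $B_\rho$ and $\eta=0$ outside $B_{\sigma-\ell/3}$ such that for all $0<r\leq\ell/(36\sqrt d)$ and all measurable $v$
\begin{equation}\label{est:cutoff}
 J(r,v):=\iint_{\{|x-y|<r\}}v(x)^2(\eta(x)-\eta(y))^2\,d\mu\leq c\Bigl(\frac\Theta\ell\Bigr)^N r^\kappa\,\|v\|_\sigma^2,
\end{equation}
where $\|v\|_\sigma^2:=[v]_{B_\sigma}^2+\int_{B_\sigma}v^2\,dm$. The constants $c,N,\kappa>0$ depend only on $d,s,p,q$.
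\end{lemma}

\begin{proof}
In this proof $\lesssim$ stands for $\leq$ up to a factor $c(\Theta/\ell)^N$, with $c,N$ depending only on $d,s,p,q$. We may assume $\|v\|_\sigma<\infty$.

\step 1 Choice of $\eta$. Let
\begin{equation*}
 F(t):=\int_{\partial B_t}\bigl((w/\Theta)^p+w^{-q}\bigr)\quad\mbox{for }t\in(0,1),\qquad F(t):=0\quad\mbox{otherwise},
\end{equation*}
where a term with an infinite exponent is left out. By \eqref{norm}, $\int F\leq2|B_1|$. Hence, by the weak type estimate for the Hardy--Littlewood maximal function, there is $c_0=c_0(d)$ such that
\begin{equation*}
 G:=\Bigl\{t\in(\rho+\tfrac\ell3,\sigma-\tfrac\ell3)\;:\;\int_{t-h}^{t+h}F\leq\frac{c_0h}\ell\ \mbox{ for all }h>0\Bigr\}
\end{equation*}
has measure at least $\ell/6$. (This way of selecting radii is familiar from \cite{FM}.) Define
\begin{equation*}
 \eta(x):=\frac{|G\cap(|x|,\infty)|}{|G|}.
\end{equation*}
This function has the required values and is Lipschitz with constant $6/\ell$.

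Let $\Sigma:=\{z:|z|\in G\}$ and let $t_0$ be the largest power of $2$ not exceeding $\ell/(9\sqrt d)$. Then $2r\leq t_0$ and $t_0^{-1}\lesssim1$. For dyadic $t\leq t_0$, let $\mathcal Q_t$ be the family of dyadic cubes $Q$ of side length $t$ with $\dist(Q,\Sigma)\leq t$. If $t<t_0$, the parent of a cube in $\mathcal Q_t$ lies in $\mathcal Q_{2t}$. For $Q\in\mathcal Q_t$, the concentric cube $3Q$ is contained in a ball of radius $3\sqrt d\,t\leq\ell/3$ centred on $\Sigma$. Thus $3Q\subset B_\sigma$, and the definition of $G$ together with Jensen's inequality gives
\begin{equation}\label{est:cubes}
 \Bigl(\fint_{3Q}w^p\Bigr)^{\frac1p}\lesssim t^{-\alpha},\qquad
 \Bigl(\fint_Qw\Bigr)^{-1}\leq\Bigl(\fint_Qw^{-q}\Bigr)^{\frac1q}\lesssim t^{-\beta}\qquad\mbox{for all }Q\in\mathcal Q_t.
\end{equation}
For an infinite exponent the corresponding bound is immediate from \eqref{norm}.

\step 2 Reduction to a single scale. Let $\delta\leq2r$ be dyadic and $\delta/2\leq|x-y|<\delta$. If $\eta(x)\neq\eta(y)$, then $G$ contains a point between $|x|$ and $|y|$. So the dyadic cube $Q\ni x$ of side length $\delta$ belongs to $\mathcal Q_\delta$, and $y\in3Q$. Consequently
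\begin{equation}\label{est:JT}
 J(r,v)\lesssim\sum_{\delta\leq2r}T_\delta,\qquad T_\delta:=\delta^{2-2s}\int f_\delta\,v^2\,dm,\qquad f_\delta:=\sum_{Q\in\mathcal Q_\delta}\mathbf 1_Q\fint_{3Q}w,
\end{equation}
where the first sum runs over dyadic $\delta$. It suffices to prove
\begin{equation}\label{claim:T}
 T_\delta\lesssim\delta^\kappa\|v\|_\sigma^2\qquad\mbox{for some }\kappa=\kappa(d,s,p,q)>0.
\end{equation}
By \eqref{est:cubes} we have $f_\delta\lesssim\delta^{-\alpha}$, and this gives \eqref{claim:T} if $\alpha<2-2s$. From now on let $\alpha\geq2-2s$. Then $p<\infty$, and \eqref{eq:pq} implies $\beta<2s$ and $\kappa_0>0$. We fix $\delta$ and write $f=f_\delta$.

\step 3 For dyadic $t\in[\delta,t_0]$ set
\begin{equation*}
 X_t:=\max_{Q\in\mathcal Q_t}X(Q),\qquad X(Q):=\frac{t^d}{m(Q)^2}\int_Qf\,dm=\Bigl(\fint_Qw\Bigr)^{-2}\fint_Qfw.
\end{equation*}
We claim that
\begin{equation}\label{est:telescope}
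 T_\delta\lesssim(1+|\log\delta|)^2\Bigl(\max_{\delta\leq t\leq t_0}\delta^{2-2s}t^{2s}X_t\Bigr)\|v\|_\sigma^2.
\end{equation}
On each $Q\in\mathcal Q_t$ let $v_t$ be the constant $m(Q)^{-1}\int_Qv\,dm$. The set $\{f>0\}$ is covered by $\mathcal Q_t$ for every $t\in[\delta,t_0]$, and on this set
\begin{equation}\label{eq:decomp}
 v=(v-v_\delta)+\sum_{\delta\leq t<t_0}(v_t-v_{2t})+v_{t_0}.
\end{equation}
Let $t<t_0$ and let $Q'$ be the parent of $Q\in\mathcal Q_t$. By Jensen's inequality and $m(Q')\geq m(Q)$, we have on $Q$
\begin{equation*}
 (v_t-v_{2t})^2\leq\frac1{m(Q)m(Q')}\int_Q\int_{Q'}(v(x)-v(y))^2\,dm\,dm\lesssim\frac{t^{d+2s}}{m(Q)^2}\iint_{Q\times B_\sigma}(v(x)-v(y))^2\,d\mu.
\end{equation*}
Integration against $f\,dm$ and summation over $Q$ give
\begin{equation*}
 \int f\,(v_t-v_{2t})^2\,dm\lesssim t^{2s}X_t\,[v]_{B_\sigma}^2.
\end{equation*}
On $Q\in\mathcal Q_\delta$ the function $f$ equals the constant $X(Q)m(Q)\delta^{-d}$, and $\int_Q(v-v_\delta)^2dm\lesssim\delta^{d+2s}m(Q)^{-1}[v]_Q^2$. Hence
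\begin{equation*}
 \int f\,(v-v_\delta)^2\,dm\lesssim\delta^{2s}X_\delta\,[v]_{B_\sigma}^2.
\end{equation*}
Finally, by \eqref{est:cubes} and $t_0^{-1}\lesssim1$,
\begin{equation*}
 \int f\,v_{t_0}^2\,dm\leq\sum_{Q\in\mathcal Q_{t_0}}X(Q)\Bigl(\fint_Qw\Bigr)\int_Qv^2\,dm\lesssim t_0^{2s}X_{t_0}\int_{B_\sigma}v^2\,dm.
\end{equation*}
Now \eqref{est:telescope} follows from \eqref{eq:decomp} and the triangle inequality in $L^2(f\,dm)$.

\step 4 Estimate of $X_t$. Let $Q\in\mathcal Q_t$. From $f\lesssim\delta^{-\alpha}$ and \eqref{est:cubes} we get $X(Q)\lesssim\delta^{-\alpha}t^{-\beta}$, that is,
\begin{equation}\label{est:Xa}
 \delta^{2-2s}t^{2s}X_t\lesssim\delta^{2-2s-\alpha}\,t^{2s-\beta}.
\end{equation}
For large $t$ we need a better bound. Jensen's inequality and the bounded overlap of the tripled cubes give $\int_Qf^p\leq\int_{3Q}w^p$. So, by H\"older's inequality and \eqref{est:cubes},
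\begin{equation*}
 \fint_Qf^{p-1}w\lesssim\fint_{3Q}w^p\lesssim t^{-n}.
\end{equation*}
If $p\leq2$, we use $f\lesssim\delta^{-\alpha(2-p)}f^{p-1}=\delta^{n-2\alpha}f^{p-1}$ and find
\begin{equation}\label{est:Xb}
 \delta^{2-2s}t^{2s}X_t\lesssim\delta^{2-2s+n-2\alpha}\,t^{2s-n-2\beta}.
\end{equation}
If $p>2$, we use $\fint_Qfw\leq(\fint_Qf^{p-1}w)^{\frac1{p-1}}(\fint_Qw)^{\frac{p-2}{p-1}}$ and find
\begin{equation}\label{est:Xc}
 \delta^{2-2s}t^{2s}X_t\lesssim\delta^{2-2s}\,t^{2s-\beta-\frac{n+\beta}{p-1}}.
\end{equation}
Define $t_*\in(0,1]$ by $t_*^{n+\beta}=\delta^{n-\alpha}$. Since $n-\alpha=\alpha(p-1)$, the right-hand sides of \eqref{est:Xa}, \eqref{est:Xb} and \eqref{est:Xc} all equal $\delta^{\kappa_0}$ at $t=t_*$. The first one increases with $t$, and we use it for $t\leq t_*$. For $t\geq t_*$ we use the second, which decreases with $t$ because $n>2s$, or the third, which is monotone in $t$ and equals $\delta^{2-2s}$ at $t=1$. Altogether
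\begin{equation*}
 \max_{\delta\leq t\leq t_0}\delta^{2-2s}t^{2s}X_t\lesssim\delta^{\min\{\kappa_0,2-2s\}}.
\end{equation*}
With \eqref{est:telescope} this proves \eqref{claim:T} for $\kappa=\frac12\min\{\kappa_0,2-2s\}$.
\end{proof}

\section{Local boundedness -- proof of part (i) of Theorem~\ref{T:1}}\label{sec:bound}

We begin with the notion of solution. Set $\omega(x):=(1+|x|)^{-d-2s}$ and $d\nu:=\omega\,dm$. By \eqref{ass}, $\nu$ is a finite measure. The bilinear form associated with \eqref{eq} is
\begin{equation*}
 \E(u,\phi):=\iint_{\R^d\times\R^d}(u(x)-u(y))(\phi(x)-\phi(y))\,K(x,y)\,dm(x)\,dm(y).
\end{equation*}

\begin{definition}\label{def:sol}
Let $\Omega\subset\R^d$ be open. The space $V(\Omega)$ consists of all $u\in L^1(\R^d,\nu)$ with $[u]_U^2+\int_Uu^2\,dm<\infty$ for every open $U\Subset\Omega$. A test function is a function $\phi\in L^2(\R^d,m)$ with compact support in $\Omega$ and $[\phi]<\infty$. A function $u\in V(\Omega)$ is a weak subsolution of \eqref{eq} in $\Omega$ if $\E(u,\phi)\leq0$ for all test functions $\phi\geq0$. It is a weak supersolution if $-u$ is a weak subsolution, and a weak solution if it is both.
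\end{definition}

For such $u$ and $\phi$ the integral $\E(u,\phi)$ converges absolutely, and $(u-k)_\pm\in V(\Omega)$ for all $k\in\R$. Both parts of Theorem~\ref{T:1} follow from the next statement, in which the level $k$ may have either sign.

\begin{proposition}\label{P:level}
In the situation of Theorem~\ref{T:1} there is a constant $A=c\,\Theta(B_R)^N$, with $c=c(d,s,p,q,\Lambda)$ and $N=N(d,s,p,q)$, with the following property. If $u$ is a weak subsolution of \eqref{eq} in $B_R$ and $k\in\R$ satisfies
\begin{equation}\label{ass:level}
 k-M_R(u)>A\,M_R((u-k)_+),
\end{equation}
then $u\leq k$ almost everywhere in $B_{R/2}$.
\end{proposition}

\begin{proof}[Proof of part (i) of Theorem~\ref{T:1}]
Every $k>(1+A)M_R(u_+)$ satisfies \eqref{ass:level}, because $u\leq u_+$ and $(u-k)_+\leq u_+$.
\end{proof}

We prove Proposition~\ref{P:level} by an iteration of De Giorgi type at a fixed level. The gain that normally comes from a Sobolev inequality is supplied by the interaction between the sets $\{u>k\}$ and $\{u<k\}$. This ``good term'' of the nonlocal Caccioppoli inequality was exploited in \cite{CCV,Cozzi}. We isolate it by subtracting a kernel of rank one from $K$.

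\begin{proof}[Proof of Proposition~\ref{P:level}]
The statement is invariant under translations, dilations and multiplication of $w$ by a positive constant. So we may assume that $B_R=B_1(0)$ and that \eqref{norm} holds. Multiplying $u$ and $k$ by a positive number, we may also assume
\begin{equation}\label{norm:k}
 \nu(\R^d)\,(k-M_1(u))=2^{d+2s}.
\end{equation}
Put $v:=(u-k)_+$. Then \eqref{ass:level} reads
\begin{equation}\label{est:Tsmall}
 T:=\int v\,d\nu<2^{d+2s}/A.
\end{equation}
We take $A\geq2^{d+2s}$, so that $T\leq1$. For $\sigma<1$ let
\begin{equation*}
 E(\sigma):=[v]_{B_\sigma}^2<\infty,\qquad Y(\sigma):=\int_{B_\sigma}v\,dm\leq2^{d+2s}T.
\end{equation*}
Constants $c$ depend only on $d,s,p,q,\Lambda$ and may change from line to line.

\step 1 Caccioppoli inequality. Let $\frac12\leq\rho<\sigma<1$, $\ell=\sigma-\rho$, and let $\eta$ be given by Lemma~\ref{L:cutoff}. We claim that there is $N_1=N_1(d,s,p,q)\geq d+3$ such that for all $\e\in(0,1)$
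\begin{equation}\label{est:cacc}
 E(\rho)+\bigl(2-4\Lambda^2\tau(\rho,\sigma)\bigr)\int\eta^2v\,dm\leq\e E(\sigma)+c\Bigl(\frac\Theta{\e\ell}\Bigr)^{N_1}Y(\sigma)^2,
\end{equation}
where
\begin{equation*}
 \tau(\rho,\sigma):=\sup_{|x|\leq\sigma-\ell/3}\int_{\R^d\setminus B_\sigma}\frac{v(y)}{|x-y|^{d+2s}}\,dm(y).
\end{equation*}
First we check that $\phi:=\eta^2v$ is a test function. Let $r$ be as in Lemma~\ref{L:cutoff}. The pairs with $|x-y|<r$ contribute a finite amount to $[\phi]^2$, by \eqref{est:cutoff} and
\begin{equation*}
 |\phi(x)-\phi(y)|\leq2v(x)|\eta(x)-\eta(y)|+\eta(y)^2|v(x)-v(y)|.
\end{equation*}
The remaining pairs do so by $\phi\in L^2(m)$ and \eqref{ass}.

Since $|x-y|\leq(1+|x|)(1+|y|)$, the kernel $K'(x,y):=K(x,y)-\frac1{2\Lambda}\omega(x)\omega(y)$ satisfies
\begin{equation}\label{est:Kprime}
 (2\Lambda)^{-1}\leq K'(x,y)|x-y|^{d+2s}\leq\Lambda.
\end{equation}
Let $\E'$ be the form $\E$ with $K'$ in place of $K$. Expanding the contribution of $\omega(x)\omega(y)$, we get
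\begin{equation*}
 0\geq2\Lambda\,\E(u,\phi)=2\Lambda\,\E'(u,\phi)+2\nu(\R^d)\int\phi\,(u-M_1(u))\,d\nu.
\end{equation*}
Where $\phi>0$ we have $u>k$ and $\omega\geq2^{-d-2s}$. By \eqref{norm:k}, the last term is therefore at least $2\int\phi\,dm$. Moreover $\E'(u,\phi)\geq\E'(v,\phi)$: we have $u-k=v-z$ with $z:=(u-k)_-$, and $z\phi=0$ gives
\begin{equation*}
 -(z(x)-z(y))(\phi(x)-\phi(y))=z(x)\phi(y)+z(y)\phi(x)\geq0.
\end{equation*}
The identity
\begin{equation*}
 (v(x)-v(y))(\phi(x)-\phi(y))=\bigl((\eta v)(x)-(\eta v)(y)\bigr)^2-v(x)v(y)(\eta(x)-\eta(y))^2
\end{equation*}
and \eqref{est:Kprime} now yield
\begin{align*}
 E(\rho)+2\int\eta^2v\,dm&\leq2\Lambda^2\iint v(x)v(y)(\eta(x)-\eta(y))^2\,d\mu\\
 &\leq2\Lambda^2\Bigl(J(r,v)+r^{-d-2s}Y(\sigma)^2+2\tau(\rho,\sigma)\int\eta^2v\,dm\Bigr).
\end{align*}
The three terms come from the pairs in $B_\sigma\times B_\sigma$ with $|x-y|<r$, the other pairs in $B_\sigma\times B_\sigma$, and the pairs with a point outside $B_\sigma$.

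By \eqref{norm} and Jensen's inequality, $m(B_\sigma)\geq2^{-d/q}|B_{1/2}|$. Hence
\begin{equation*}
 \int_{B_\sigma}v^2\,dm=\frac1{m(B_\sigma)}\Bigl(\frac12\int_{B_\sigma}\int_{B_\sigma}(v(x)-v(y))^2\,dm\,dm+Y(\sigma)^2\Bigr)\leq c\bigl(E(\sigma)+Y(\sigma)^2\bigr),
\end{equation*}
and Lemma~\ref{L:cutoff} gives $J(r,v)\leq c(\Theta/\ell)^Nr^\kappa(E(\sigma)+Y(\sigma)^2)$. Choosing $r=c^{-1}(\e\ell/\Theta)^{N'}$ with $c$ and $N'=N'(d,s,p,q)$ large, we obtain \eqref{est:cacc}.

From now on we fix $\theta:=2^{-N_1}$ and $\e:=\theta/2$.

\step 2 We claim that
\begin{equation}\label{est:Z0}
 E(\tfrac34)+Y(\tfrac34)\leq c\,\Theta^{N_1}T.
\end{equation}
If $|x|\leq1$ and $|x-y|\geq\ell/3$, then $1+|y|\leq7|x-y|/\ell$. Thus $\tau(\rho,\sigma)\leq(7/\ell)^{d+2s}T$, and \eqref{est:cacc} implies
\begin{equation*}
 E(\rho)\leq\e E(\sigma)+c\,\Theta^{N_1}\ell^{-N_1}T^2.
\end{equation*}
We iterate this along the radii $\frac78-2^{-j-3}$, $j\geq0$. Since $E(\frac78)<\infty$ and $\e2^{N_1}=\frac12$, we get $E(\frac34)\leq c\,\Theta^{N_1}T^2$, and \eqref{est:Z0} follows.

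\step 3 Iteration. For $j\geq0$ set
\begin{equation*}
 \sigma_j:=\tfrac12+2^{-j-2},\qquad\ell_j:=\sigma_j-\sigma_{j+1}=2^{-j-3},\qquad Z_j:=E(\sigma_j)+Y(\sigma_j).
\end{equation*}
We show by induction that $Z_j\leq\theta^jZ_0$, provided $A=c\,\Theta^{2N_1}$ with $c$ large. Suppose that this holds for all indices up to $j$, and let $|x|\leq\sigma_j-\ell_j/3$. For $0\leq i\leq j$, every $y\notin B_{\sigma_i}$ satisfies $|x-y|\geq\ell_i/3$. We split $\R^d\setminus B_{\sigma_j}$ into $\R^d\setminus B_{\sigma_0}$ and the shells $B_{\sigma_{i-1}}\setminus B_{\sigma_i}$, $1\leq i\leq j$. Since $N_1\geq d+3$, this gives
\begin{equation*}
 \tau(\sigma_{j+1},\sigma_j)\leq cT+c\sum_{i=1}^j2^{i(d+2s)}Y(\sigma_{i-1})\leq c\,(T+Z_0),
\end{equation*}
with $c$ independent of $j$. By \eqref{est:Tsmall}, \eqref{est:Z0} and the choice of $A$, we have $4\Lambda^2\tau(\sigma_{j+1},\sigma_j)\leq1$. So \eqref{est:cacc} yields
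\begin{equation*}
 Z_{j+1}\leq\frac\theta2Z_j+c\,\Theta^{N_1}\theta^{-j}Z_j^2\leq\theta^jZ_0\Bigl(\frac\theta2+c\,\Theta^{N_1}Z_0\Bigr)\leq\theta^{j+1}Z_0,
\end{equation*}
where the last inequality uses \eqref{est:Tsmall} and \eqref{est:Z0} once more. This completes the induction. In particular $Y(\frac12)=0$, which is the assertion.
\end{proof}

\section{Harnack inequality -- proof of part (ii) of Theorem~\ref{T:1} and some consequences}\label{sec:harnack}

For uniformly elliptic kernels, the splitting of the Harnack inequality into two estimates of the form \eqref{est:bound} and \eqref{est:weak}, with a weighted $L^1$ norm in the middle, can be found in \cite{RS,KW}. In our setting the second estimate needs no further iteration.

\begin{proof}[Proof of part (ii) of Theorem~\ref{T:1}]
Let $A$ be as in Proposition~\ref{P:level} and put $k_0:=(1+A)^{-1}M_R(u_+)-M_R(u_-)$. It suffices to show $u\geq k_0$ in $B_{R/2}$. This is clear if $k_0\leq0$. Otherwise let $0\leq k<k_0$. Since $(k-u)_+\leq k+u_-$, we have
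\begin{equation*}
 M_R(u)-k=M_R(u_+)-\bigl(k+M_R(u_-)\bigr)>A\bigl(k+M_R(u_-)\bigr)\geq A\,M_R((k-u)_+).
\end{equation*}
This is \eqref{ass:level} for the subsolution $-u$ and the level $-k$. Hence $u\geq k$ in $B_{R/2}$, and we let $k\uparrow k_0$.
\end{proof}

In the following two corollaries we assume \eqref{ass} and \eqref{eq:pq}, and all balls are centred at the origin.

\begin{corollary}[Liouville theorem]\label{C:liouville}
If $\liminf_{R\to\infty}\Theta(B_R)<\infty$, then every weak solution of \eqref{eq} in $\R^d$ that is bounded from below is constant.
\end{corollary}

\begin{proof}
Apply the Harnack inequality to $u-\inf_{\R^d}u$ along radii $R\to\infty$ for which $\Theta(B_R)$ stays bounded.
\end{proof}

\begin{corollary}[H\"older estimate on large scales]\label{C:holder}
Suppose that $\Theta(B_R)\leq\Theta_0$ and $m(B_{tR})\leq\Theta_0t^dm(B_R)$ for all $R\geq R_1$ and $t\geq1$. There are $c,\gamma>0$, depending only on $d,s,p,q,\Lambda,\Theta_0$, such that every weak solution $u\in L^\infty(\R^d)$ of \eqref{eq} in $B_{R_0}$ satisfies
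\begin{equation*}
 \osc_{B_R}u\leq c\Bigl(\frac R{R_0}\Bigr)^\gamma\|u\|_{L^\infty(\R^d)}\qquad\mbox{for all }R\in[R_1,R_0].
\end{equation*}
\end{corollary}

\begin{proof}
We use the usual nonlocal oscillation argument, as in \cite{Kassmann}. Let $\|u\|_{L^\infty}\leq\frac12$, and let $\theta\in(2^{-s},1)$ be chosen below. The bound $\osc_{B_{2^{-j}R_0}}u\leq\theta^j$ holds for all integers $j\leq0$. Assume that it holds up to some $j\geq0$ with $R:=2^{-j}R_0\geq R_1$. It suffices to prove it for $j+1$.

Set $a:=\inf_{B_R}u$ and $b:=\sup_{B_R}u$. We may assume $b-a\geq\theta^{j+1}$. Then $(u-a)_-+(b-u)_-$ vanishes in $B_R$ and is at most $\theta^j(\theta^{-i}-\theta)$ in $B_{2^iR}$, $i\geq1$. By the growth assumption on $m$, the mean $M_R$ gives weight at most $c\,2^{-2si}$ to $B_{2^iR}\setminus B_{2^{i-1}R}$. We apply \eqref{est:weak}, with $C=c\,\Theta_0^N\geq1$, to $u-a$ and to $b-u$, and add the results:
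\begin{equation*}
 \osc_{B_{R/2}}u\leq\theta^j\Bigl(1-\frac1C+c\sum_{i\geq1}2^{-2si}(\theta^{-i}-\theta)\Bigr).
\end{equation*}
The sum tends to zero as $\theta\uparrow1$, so the bracket is at most $\theta$ if $\theta$ is close to $1$.
\end{proof}

\begin{remark}
Let $w$ be a stationary ergodic random field with $\mathbb E[w(0)^p]+\mathbb E[w(0)^{-q}]<\infty$ for finite $p,q$ satisfying \eqref{eq:pq}. By the ergodic theorem, the averages of $w$, $w^p$ and $w^{-q}$ over $B_R$ converge almost surely to positive constants. Hence both corollaries apply almost surely, with a deterministic $\Theta_0$ and a finite random $R_1$.
\end{remark}

\section{Optimality of the condition -- proof of Theorem~\ref{T:2}}\label{sec:sharp}

As in the second order example of \cite{AAKT}, see also \cite{FSS}, we use a sequence of very thin, highly conducting tubes in an insulating neighbourhood. The nonlocal threshold is different because a tube interacts with points far beyond its own radius. If the tube has radius $\delta$ and weight $\delta^{-\alpha}$, and the weight at distance $t$ from its axis is $t^\beta$, then the tube carries most of the mass up to the distance $\varrho$ given by $\varrho^{n+\beta}=\delta^{n-\alpha}$. This is the scale $t_*$ in the proof of Lemma~\ref{L:cutoff}, and it is where we cut off.

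\begin{proof}[Proof of Theorem~\ref{T:2}]
\step 1 Exponents. Increasing $p$ or $q$ strengthens the assertion. We replace $q$ by $\max\{q,\frac n{2s}\}$, which does not change the left-hand side of \eqref{eq:pq}. The second term there is less than $2$, so we can then increase $p$ to a finite value for which equality holds. Thus we may assume
\begin{equation*}
 0\leq\beta\leq2s,\qquad\kappa_0=0,\qquad0<\alpha\leq\frac{2n}{n+2s}<n.
\end{equation*}
By \eqref{def:kappa} and $n\geq2>2s$, we have
\begin{equation}\label{def:lb}
 \lambda:=n+2-2s-2\alpha=\frac{(n-\alpha)(n+2\beta-2s)}{n+\beta}>0,\qquad b:=\frac12\Bigl(1+\frac{\beta(n+2s)}{n(n+\beta)}\Bigr)<1.
\end{equation}

\step 2 The weight. Write $x=(x',x_d)\in\R^n\times\R$. For $j\geq1$ let $z_j:=2^{-j-1}e_1\in\R^n$, let $D_j(x)$ be the distance from $x$ to the segment $\{z_j\}\times[-2,2]$, and let $S_j:=\{D_j<2^{-j-4}\}$. The sets $S_j$ are disjoint and contained in $B_3$, and
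\begin{equation}\label{est:vol}
 |\{D_j<t\}|\leq c(d)\,t^n\qquad\mbox{for }0<t\leq1.
\end{equation}
Given a small $\delta_j>0$, to be fixed in Step~5, we define
\begin{equation*}
 L_j:=\log\frac1{\delta_j},\qquad W_j:=2^{-j}\delta_j^{-\alpha},\qquad h_j:=2^jL_j^{\beta/n},\qquad\varrho_j:=\bigl(\delta_j^{n-\alpha}/h_j\bigr)^{\frac1{n+\beta}}.
\end{equation*}
We only consider $\delta_j$ so small that $L_j\geq1$, $W_j\geq1$ and $\delta_j<\varrho_j<2^{-j-7}$. This is possible because $0<\alpha<n$. Set
\begin{equation*}
 w:=\begin{cases}W_j&\mbox{in the tube }\Gamma_j:=\{D_j<\delta_j\},\\ \min\{1,h_jD_j^\beta\}&\mbox{in }S_j\setminus\Gamma_j,\\ 1&\mbox{outside }\bigcup_jS_j.\end{cases}
\end{equation*}
Outside the tubes $w\leq1$, and by \eqref{est:vol}
\begin{equation}\label{est:mass}
 \sum_jW_j|\Gamma_j|\leq\sum_jW_j^p|\Gamma_j|\leq c(d)\sum_j2^{-jp}\leq c(d).
\end{equation}
Hence $w\in L^p(B_3)$. If $q=\infty$, then $\beta=0$ and $w\geq1$. If $q<\infty$, then $h_j^{-q}=2^{-jq}L_j^{-1}$, and \eqref{est:vol} gives
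\begin{equation*}
 \int_{B_3}w^{-q}\leq|B_3|+\sum_jh_j^{-q}\int_{S_j\setminus\Gamma_j}D_j^{-n}\leq|B_3|+c(d)\sum_j2^{-jq}<\infty.
\end{equation*}

In Steps 3 and 4 we fix $j$ and drop it from the notation. There $\lesssim$ means $\leq$ up to a constant which depends on $d,s,p,q$ and $j$, but not on the sequence $(\delta_i)_{i\geq1}$.

\step 3 Let $\varphi:=\min\{1,(2-D/\varrho)_+\}$ and $g:=\min\{1,(3-D/\varrho)_+\}$. We claim that
\begin{equation}\label{est:energy}
 [\varphi]^2+[g]^2\lesssim L^{2b}\delta^\lambda.
\end{equation}
Let $\chi\in\{\varphi,g\}$. If $\chi(x)\neq\chi(y)$ and $D(x)\leq D(y)$, then $D(x)<3\varrho$ and $D(y)>\varrho$. Therefore
\begin{equation*}
 [\chi]^2\leq2\,m(\{D<3\varrho\})\sup_{D(x)<3\varrho}\int_{\{D>\varrho\}}\min\Bigl\{1,\frac{|x-y|^2}{\varrho^2}\Bigr\}\frac{w(y)}{|x-y|^{d+2s}}\,dy.
\end{equation*}
By \eqref{est:vol}, $m(\{D<3\varrho\})\lesssim W\delta^n+h\varrho^{n+\beta}\lesssim\delta^{n-\alpha}$. In the integral, the points $y\in S$ satisfy $w(y)\leq h(3\varrho+|x-y|)^\beta$ and $|x-y|\leq6$. Since $\beta\leq2s$ and $\varrho>\delta$, their contribution is $\lesssim Lh\varrho^{\beta-2s}$. The points $y\notin S$ satisfy $|x-y|\geq2^{-j-5}$, so by \eqref{est:mass} their contribution is $\lesssim1\leq Lh\varrho^{\beta-2s}$. Inserting the definitions of $\varrho$ and $h$ and using \eqref{def:lb}, we obtain
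\begin{equation*}
 [\chi]^2\lesssim\delta^{n-\alpha}Lh\varrho^{\beta-2s}=L\,h^{\frac{n+2s}{n+\beta}}\,\delta^\lambda\lesssim L^{2b}\delta^\lambda.
\end{equation*}

\step 4 A solution attached to one tube. Let $H$ be the space of measurable functions $\phi$ with $\phi=0$ outside $B_3$ and $[\phi]<\infty$. Since $w=1$ outside $B_3$, we have $\int\phi^2\,dm\leq c(d,s)[\phi]^2$ on $H$, and $H$ is a Hilbert space with scalar product $\E$. Let $H_0$ be the closed subspace of functions vanishing outside $B_1$, and let $u$ be the element of least norm in $g+H_0$. Then $[u]\leq[g]$ and $\E(u,\phi)=0$ for all $\phi\in H_0$. Truncation does not increase the norm, so $0\leq u\leq1$.

Put $a:=\delta/\sqrt d$ and $I:=\lceil1/a\rceil$, and consider the cubes
\begin{equation*}
 Q_i:=\bigl(z+(0,a)^n\bigr)\times(ia,(i+1)a)\subset\Gamma,\qquad i=0,\dots,I.
\end{equation*}
We claim that for some $C_j\lesssim1$
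\begin{equation}\label{est:lower}
 \sup_{Q_0}u\geq\exp(-C_jL^b).
\end{equation}
For $\e>0$ let $U:=(u+\e)/(1+\e)$. On $\{\varphi>0\}\setminus B_1$ we have $u=g=1$ and thus $U=1$. Hence $\varphi^2(U^{-1}-1)$ vanishes outside $B_1$. It is a product of bounded functions of finite energy, so it belongs to $H_0$. Testing with it gives
\begin{equation*}
 -\E(U,\varphi^2/U)=-\E(U,\varphi^2)\leq2[g][\varphi].
\end{equation*}
On the left-hand side we use the discrete Picone identity, see e.g.\ \cite{FS},
\begin{equation*}
 -(U(x)-U(y))\Bigl(\frac{\varphi(x)^2}{U(x)}-\frac{\varphi(y)^2}{U(y)}\Bigr)=U(x)U(y)\Bigl(\frac{\varphi(x)}{U(x)}-\frac{\varphi(y)}{U(y)}\Bigr)^2-(\varphi(x)-\varphi(y))^2.
\end{equation*}
The first term on the right is non-negative. On $\Gamma\times\Gamma$, where $\varphi=1$, it is at least $(\log U(x)-\log U(y))^2$. With \eqref{est:energy} we conclude that
\begin{equation*}
 [\log U]_\Gamma^2\leq[\varphi]^2+2[g][\varphi]\lesssim L^{2b}\delta^\lambda.
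\end{equation*}
The cube $Q_I$ lies outside $B_1$, so $\log U=0$ there. Since $w=W$ on $\Gamma$ and $W^2\delta^{d+1-2s}=4^{-j}\delta^\lambda$, the Cauchy--Schwarz inequality gives
\begin{equation*}
 \Bigl(\fint_{Q_0}\log U\Bigr)^2\leq I\sum_{i=0}^{I-1}\fint_{Q_i}\fint_{Q_{i+1}}(\log U(x)-\log U(y))^2\,dy\,dx\lesssim\frac{[\log U]_\Gamma^2}{W^2\delta^{d+1-2s}}\lesssim L^{2b}.
\end{equation*}
Thus $\sup_{Q_0}U\geq\exp(-C_jL^b)$ with $C_j$ independent of $\e$, and \eqref{est:lower} follows as $\e\to0$.

\step 5 Conclusion. We restore the index $j$, and write $u_j$ and $Q_0^j$ for the function and the first cube from Step~4. Let $a_j:=j\exp(C_jL_j^b)$. By \eqref{est:energy}, there is $C_j'$ independent of $(\delta_i)_{i\geq1}$ such that
\begin{equation*}
 a_j[u_j]\leq C_j'L_j^b\exp\Bigl(C_jL_j^b-\frac\lambda2L_j\Bigr).
\end{equation*}
Since $b<1$ and $\lambda>0$, we can fix each $\delta_j$ so small that the right-hand side is at most $2^{-j}$. This determines $w$. The series $u:=\sum_ja_ju_j$ then converges in $H$. Its sum is non-negative and orthogonal to $H_0$, hence a weak solution of \eqref{eq} in $B_1$. By \eqref{est:lower},
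\begin{equation*}
 \sup_{Q_0^j}u\geq a_j\sup_{Q_0^j}u_j\geq j,
\end{equation*}
and every neighbourhood of the origin contains $Q_0^j$ for all large $j$.
\end{proof}

\end{document}
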